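\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\BbZ}{\mathbb{Z}}
\newcommand{\BbN}{\mathbb{N}}
\newcommand{\BbQ}{\mathbb{Q}}
\newcommand{\BbR}{\mathbb{R}}
\newcommand{\BbE}{\mathbb{E}}
\newcommand{\BbP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bfseries Explosion, implosion, and passage times are undecidable\\[2mm]
for vanishing perturbations of the planar simple random walk}\\[5mm]
Claude. Autonomous unpublished manuscript
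\end{center}

\begin{abstract}
We consider nearest-neighbour walks on $\BbZ^2$ whose transition probabilities are rational functions of the position and tend to $1/4$ at infinity. We construct one such walk for which no algorithm can tell which polynomial holding rates make it explode, and another for which no algorithm can tell which make it implode. Recurrence and positive recurrence of the walks themselves are undecidable too. The drift can be $O(|z|^{-\delta})$ for any $\delta<1/2$. The proofs encode Diophantine equations by lattice points close to a curve, and use Lyapunov functions to show that these points govern the chain.

\medskip
\centerline{\textbf{Résumé}}
\smallskip
Nous considérons des marches sur $\BbZ^2$ dont les probabilités de transition sont des fonctions rationnelles tendant vers $1/4$ à l'infini. Nous montrons que leur récurrence est indécidable. L'explosion et l'implosion sous des taux de saut polynomiaux le sont aussi, même lorsque la marche est fixée.
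\end{abstract}

\section{Introduction, notation, and main results}

\subsection{Introduction}

A continuous-time Markov chain is specified by its jump chain $(\tilde\xi_n)$ and its holding rates $\gamma$. It explodes exactly when $\sum_n1/\gamma(\tilde\xi_n)$ converges \cite{Chu}. Menshikov and Petritis \cite{MP} set out to replace this condition on whole trajectories by conditions that can be checked on the generator. They characterised integrability of the explosion time by the existence of a Lyapunov function. They did the same for implosion, that is, return to a finite set in uniformly bounded mean time. Their test cases were near-critical: walks with asymptotically zero drift in the sense of Lamperti \cite{Lam}, simple random walks, and the reflected walks of \cite{AIM}.

One would like such criteria to lead to a classification, at least for chains given by simple formulas. In dimension one they do. Building on \cite{MP}, Xu, Hansen and Wiuf \cite{XHW} classified chains on $\BbN$ with bounded jumps and polynomial rates. Explosion, recurrence, positive recurrence and implosion are all read off four numbers, computed from the leading terms of the rates. They expressed the hope that part of this simple picture survives in higher dimensions.

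We show that no effective classification exists in dimension two, even for vanishing perturbations of the simple random walk. Our first result is that explosion is undecidable for one \emph{fixed} jump chain of this kind, the only input being a polynomial $\gamma$. The second is the analogous statement for implosion. The third is that Lamperti's problem of deciding recurrence and positive recurrence is unsolvable in the same class of walks.

The closest earlier results are Gamarnik's theorem that stability of constrained homogeneous walks in $\BbZ_+^d$ is undecidable \cite{Gam}, and the undecidability theorems of Finkel, Haddad and Ye for probabilistic counter machines and for Petri nets with polynomial weights \cite{FHY}. These results make the chain execute a counter machine, by means of forbidden transitions, boundaries, and control states or additional coordinates. None of these is available here. Our walks live on the whole of $\BbZ^2$, and every step has probability between $1/8$ and $3/8$.

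We use a different mechanism. A weak horizontal drift keeps the walk in a horn of width about $|y|^{1/2}$ around the vertical axis. The horn contains finitely many algebraic curves, and the vertical drift is concentrated in neighbourhoods of these curves that are much thinner than the lattice spacing. After averaging over the horizontal coordinate, the vertical coordinate moves in a potential that records how many of the curves are close to a lattice point at the current height. We prove that it is undecidable whether all of them are simultaneously close at arbitrarily large heights.

This last step is akin to the theorems of Richardson \cite{Ric} and Laczkovich \cite{Lac} on elementary functions of one real variable. Their encodings use nested sines, which averaging does not provide. We use instead Pisot's idea \cite{Pis} of extracting integer relations from a number whose powers are almost integers. Removing a fast coordinate by a corrector and reducing a horn to a Lamperti process are familiar devices; see \cite{FMM,GW,MMW}.

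\subsection{Notation}

Points of $\BbZ^2$ are written $z=(x,y)$, and $e$ runs over the four unit vectors.

\begin{defi}
For $\delta>0$, the class $\cP_\delta$ consists of the stochastic matrices on $\BbZ^2$ of the form $P(z,z+e)=q_e(z)/\sum_{e'}q_{e'}(z)$, where the polynomials $q_e\in\BbZ[x,y]$ are positive on $\BbZ^2$, and
\[
\tfrac18\le P(z,z+e)\le\tfrac38,\qquad P(z,z+e)=\tfrac14+O(|z|^{-\delta}).
\]
An element of $\cP_\delta$ is presented by its four polynomials. A \emph{clock} is a polynomial $\gamma\in\BbZ[x,y]$ that is positive on $\BbZ^2$.
\end{defi}

The chain $(P,\gamma)$ is the minimal continuous-time chain with jump matrix $P$ and holding rates $\gamma$. Its explosion time is $\zeta$, and $\tau_A$ is the passage time to a set $A$. As in \cite{MP}, it \emph{implodes} if $\sup_z\BbE_z\tau_A<\infty$ for some finite $A$. The Markov property then gives finite moments of all orders for $\tau_A$.

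The distance from $t$ to $\BbZ$ is $\|t\|$. We put $R=(1+x^2+y^2)^{1/2}$. Positive constants $c$, and those implied by $O$, $\lesssim$ and $\asymp$, may depend on the equation and chain under consideration. They never depend on the position or on an asymptotic parameter.

We use the criteria of Foster type in \cite[\S2.2]{FMM}. Suppose that $P$ is irreducible, $f>0$, and $Pf\le f$ outside a finite set. Then $P$ is recurrent if $f\to\infty$ and transient if $\inf f=0$. It is positive recurrent if $Pf\le f-c$ outside a finite set.

We also use Tarski's decision procedure for real polynomial inequalities \cite{Tar}, and the Davis--Putnam--Robinson--Matiyasevich (DPRM) theorem \cite{Mat}. The latter says that for every recursively enumerable $\cU\subset\BbN$ there is an integer polynomial $W$ such that $a\in\BbN$ belongs to $\cU$ if and only if $W(a,\cdot)=0$ has an integer solution. After adding an unknown that does not occur in $W$, each of these equations has either no solution or infinitely many.

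\subsection{Main results}

Fix $\delta\in\,]0,1/2[$ and a recursively enumerable, non-recursive set $\cU\subset\BbN$.

\subsubsection{Explosion}

\begin{theo}\label{thm:explo}
There are a transient $P\in\cP_\delta$ and a computable sequence of clocks $(\gamma_a)_{a\in\BbN}$, of bounded degree, such that the chain $(P,\gamma_a)$ satisfies:
\begin{enumerate}
\item if $a\notin\cU$, then $\sup_z\BbE_z\zeta<\infty$;
\item if $a\in\cU$, then $\BbP_z(\zeta=\infty)=1$ for all $z$.
\end{enumerate}
\end{theo}

Thus, for this one walk, no algorithm decides for which polynomials $\gamma$ the series $\sum_n1/\gamma(\tilde\xi_n)$ converges.

\subsubsection{Implosion}

\begin{theo}\label{thm:implo}
There is a recurrent $P\in\cP_\delta$ such that, for the same clocks, the chain $(P,\gamma_a)$ implodes if $a\notin\cU$ and is null recurrent if $a\in\cU$.
\end{theo}

Every property lying between implosion and positive recurrence is therefore undecidable for the polynomial time changes of this walk. Examples are exponential ergodicity and finiteness of the passage-time moment of any given order $q\ge1$.

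\subsubsection{Recurrence and passage times in discrete time}

\begin{theo}\label{thm:lamperti}
From a non-constant integer polynomial $W$, in any number of unknowns, one can compute $P,P'\in\cP_\delta$ with the following properties.
\begin{enumerate}
\item $P$ is recurrent if $W$ has infinitely many integer zeros, and transient otherwise. The continuous-time chain whose four jump rates are the polynomials $q_e$ presenting $P$ implodes in the first case, and satisfies $\sup_z\BbE_z\zeta<\infty$ in the second.
\item $P'$ is null recurrent if $W$ has infinitely many integer zeros, and positive recurrent otherwise.
\end{enumerate}
In particular, recurrence and positive recurrence are undecidable in $\cP_\delta$.
\end{theo}

The proofs occupy section \ref{sec:proof}. Section \ref{sec:appl} draws consequences for the quadrant and for Lyapunov criteria, and states what remains open.

\section{Proof of the main theorems}\label{sec:proof}

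\subsection{Diophantine equations and lattice points near a curve}

A \emph{test} is a pair $(\psi,\nu)$, where $\psi\in\BbQ[s,s^{-1}]$ has positive degree and $\nu\ge1$ is an integer. A real number $s>1$ \emph{passes} the test if $\|\psi(s)\|\le s^{-\nu-1}$, and \emph{fails} it if $\|\psi(s)\|>s^{-\nu}$. It may do neither. A finite family of tests \emph{detects} an equation if the following two statements hold.
\begin{itemize}
\item If the equation has infinitely many integer solutions, then there are arbitrarily large $s$ that pass all the tests.
\item Otherwise, every sufficiently large $s$ fails at least one test.
\end{itemize}

\begin{prop}\label{pro:tests}
From a non-constant integer polynomial $W$ one can compute a family of tests that detects $W=0$. One of these tests involves a monomial $\chi(s)$ such that, for every integer $a$, adding the test $(\chi(s)-as^{-18},19)$ gives a family that detects $W(a,\cdot)=0$.
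\end{prop}

\begin{proof}
\emph{Step 1: quadratic forms.} We begin with Skolem's usual reduction. Introduce an unknown for each monomial of degree at most $\deg W$. Call these unknowns $v_0,\dots,v_{r-1}$, with $v_0$ standing for $1$ and $v_1$ for the first unknown of $W$, and add one more unknown $v_r$. Consider the following non-zero integral quadratic forms:
\begin{itemize}
\item $v_0v_j-v_iv_{i'}$, whenever monomial $j$ is the product of non-constant monomials $i$ and $i'$;
\item $v_0$ times the linear form that represents $W$;
\item $v_0v_r-\sum_{i<r}v_i^2$.
\end{itemize}
Their common integer zeros with $v_0=1$ are in bijection with the integer zeros of $W$. They satisfy $|v_i|\le v_r$, so a set of them is infinite if and only if $v_r$ is unbounded on it.

\emph{Step 2: the tests.} Put $l_i=2^r+2^i$ for $0\le i\le r$, and $d=l_r$. The sums $l_i+l_{i'}$ with $i\le i'$ are distinct and lie in $]d,2d]$. Let
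\[
M=(2d+2)!,\qquad t=s^{18},\qquad \chi_j=\frac{t^j}{jM}\quad(1\le j\le 2d+2).
\]
To each form $Q=\sum_{i\le i'}Q_{ii'}v_iv_{i'}$ of step 1 we attach
\[
\chi_Q=\sum_{i<i'}Q_{ii'}\chi_{l_i+l_{i'}}+2\sum_iQ_{ii}\chi_{2l_i}.
\]
The family consists of $(\chi_j,13)$ for $j\in\{l_0,\dots,l_r\}$, of $(\chi_j,19)$ for all other $j\le2d+2$, and of
\[
(\chi_{l_0}-1/t,\,19),\qquad(\chi_{l_r}-s^3/t,\,16),\qquad(\chi_Q,\,37)\ \text{ for each }Q.
\]
We take $\chi=\chi_{l_1}$.

\emph{Step 3: fractional parts of powers.} We work with power series in $u$ modulo $u^{2d+3}$. Since $M^{j-1}/j!$ is an integer for $j\le2d+2$, the maps $\exp$ and $\log$ are inverse bijections between $Mu\BbZ[u]$ and $1+Mu\BbZ[u]$. Suppose that $s$ is large and that
\begin{equation}\label{eq:near}
\chi_j=k_j+\alpha_j,\qquad k_j\in\BbZ,\qquad|\alpha_j|\le s^{-13}\qquad(1\le j\le2d+2).
\end{equation}
Define $\eta_j$ by $\exp(M\sum\alpha_ju^j)=1+M\sum\eta_ju^j$. As $M\sum\chi_ju^j=-\log(1-tu)$, there are \emph{integers} $\beta_j$ such that
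\begin{equation}\label{eq:series}
\exp\Big(-M\sum k_ju^j\Big)=(1-tu)\Big(1+M\sum\eta_ju^j\Big)=1-M\sum_{j=0}^{2d+1}\beta_ju^{j+1}.
\end{equation}
The second equality is equivalent to
\begin{equation}\label{eq:rec}
t=M\beta_0+M\eta_1,\qquad t\eta_j=\beta_j+\eta_{j+1}\quad(1\le j\le2d+1).
\end{equation}
We have $\eta_j=\alpha_j+O(s^{-26})$. Hence $\eta_j=\beta_j/t+O(s^{-31})$, and
\begin{equation}\label{eq:first}
\alpha_j=\beta_j/t+O(s^{-26})\qquad(1\le j\le2d+1).
\end{equation}

Suppose in addition that $\beta_j=0$ for all $j\ge1$ outside $\{l_0,\dots,l_r\}$, and write $v_i=\beta_{l_i}$. For $d<j\le2d$, \eqref{eq:rec} gives $\eta_j=\eta_{j+2}/t^2=O(s^{-49})$. Expanding the logarithm to second order, we get
\[
\alpha_j=-\frac{M}{2t^2}\sum_{l=1}^{j-1}\beta_l\beta_{j-l}+O(s^{-39})\qquad(d<j\le2d).
\]
Since the sums $l_i+l_{i'}$ are distinct, it follows that
\begin{equation}\label{eq:second}
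\|\chi_Q\|=M|Q(v)|\,s^{-36}+O(s^{-39}).
\end{equation}

\emph{Step 4: from $s$ to a solution.} Suppose that a large $s$ fails no test. Then \eqref{eq:near} holds. By \eqref{eq:first} and the integrality of the $\beta_j$, the tests of exponent $19$ force $\beta_{l_0}=1$, and $\beta_j=0$ for $j\ge1$ outside $\{l_0,\dots,l_r\}$. By \eqref{eq:second}, the tests of exponent $37$ force $Q(v)=0$ for every $Q$. The test of exponent $16$ gives $v_r=s^3+O(s^2)$. So $s$ is bounded if there are only finitely many solutions. The additional test, if present, forces $v_1=a$.

\emph{Step 5: from a solution to $s$.} Let $v$ be a solution with $v_r$ large. Put $\beta_0=\lfloor v_r^6/M\rfloor$ and $\beta_{l_i}=v_i$, and let the other $\beta_j$ vanish. By the intermediate value theorem, the equation
\[
t=M\beta_0+M\sum_{l\ge1}\beta_lt^{-l}
\]
has a root within distance $1$ of $M\beta_0$. For $s=t^{1/18}$ we have $s^3=v_r+o(1)$. The numbers $\eta_j=\sum_{l\ge j}\beta_lt^{j-1-l}$ satisfy \eqref{eq:rec} and are $O(s^{-15})$. Taking logarithms in the second equality of \eqref{eq:series} yields \eqref{eq:near}, with $\alpha_j=O(s^{-15})$.

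Now \eqref{eq:first} and \eqref{eq:second} apply, and $\alpha_{2d+2}=O(s^{-26})$ because $\eta_{2d+2}=0$. For the tests of exponents $13$, $19$, $16$ and $37$, the distances to $\BbZ$ are therefore $O(s^{-15})$, $O(s^{-26})$, $O(s^{-18})$ and $O(s^{-39})$ respectively. All tests are passed, including the additional one if $v_1=a$.
\end{proof}

\subsection{Construction of the walks}\label{ssec:constr}

Let $(\psi_i,\nu_i)_{1\le i\le m}$ be a family of tests. We include $(-\psi,\nu)$ along with each $(\psi,\nu)$, which does not affect detection. By increasing $\delta$ we may assume it rational. Put
\[
\epsilon=\min(\tfrac12-\delta,\tfrac1{20}),\qquad\nu=\max_i(\deg\psi_i+\nu_i+1),
\]
and choose an odd prime $D>\max(m,14\nu/\epsilon)$. From now on
\[
\bar y=(1+y^2)^{1/2},\qquad s=(1+y^2)^{1/D},\qquad\kappa=\lfloor D/4\rfloor,\qquad w=s^\kappa.
\]
Thus $s^{7\nu}\le\bar y^{\,\epsilon}$ and $\bar y^{\,1/2-\epsilon}\le w\le\bar y^{\,1/2}$. Define
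\[
\phi_i(x,\sigma)=\log\frac{(x-\psi_i(\sigma))^4+\sigma^{-4\nu_i}}{(x-\psi_i(\sigma))^4+\sigma^{-4\nu_i-4}},
\]
\[
F(x,y)=\frac D8\sum_{i=1}^m\ \sum_{\omega^D=1}\omega^\kappa\phi_i(x,\omega s),\qquad S(y)=\sum_{x\in\BbZ}F(x,y),
\]
with the principal logarithm. The terms with $\omega=1$ are the ones that matter. The others serve to make the drift rational.

\begin{lemm}\label{lem:F}
Outside a compact subset of $\BbR^2$, the function $F$ is real, analytic, even in each variable, and satisfies
\begin{equation}\label{eq:F}
|\partial_y^jF(x,y)|\lesssim\frac{\bar y^{\,\epsilon-j}}{1+x^4}\qquad(j=1,2,3).
\end{equation}
The function $w\,\partial_yF$ is a computable element of $\BbQ(x,y)$. For $y$ beyond some $y_0\ge1$ we have $|S^{(j)}(y)|\lesssim y^{\epsilon-j}$ for $j=1,2,3$, and:
\begin{enumerate}
\item[(S1)] $-O(1)\le S(y)\le m\log y+O(1)$;
\item[(S2)] if $s$ passes all the tests, then $S(y)=m\log y+O(1)$;
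\item[(S3)] if $s$ fails some test, then $S(y)\le(m-1)\log y+O(1)$;
\item[(S4)] every interval $[n,2n]$ with $n$ large contains a point where $S=O(1)$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $\omega\ne1$, then $\omega^{\deg\psi_i}$ is not real. Hence, for real $x$ and large $s$,
\begin{equation}\label{eq:conj}
|x-\psi_i(\omega s)|\asymp|x|+s^{\deg\psi_i}.
\end{equation}
The ratio defining $\phi_i(x,\omega s)$ is then close to $1$. The same is true when $s$ is bounded and $|x|$ is large. So $F$ is analytic outside a compact set. It is real because conjugate roots of unity give conjugate terms, and even in $x$ because the family is symmetric.

If $|x|$ exceeds a large multiple of $s^\nu$, then $\phi_i$ and its derivatives $(\sigma\partial_\sigma)^j\phi_i$ at $\sigma=\omega s$ are $O(x^{-4})$. Otherwise $s$ is large, and we split numerator and denominator into factors
\[
x-\psi_i(\sigma)-\omega'\sigma^{-\nu'},\qquad(\omega')^4=-1,\quad\nu'\in\{\nu_i,\nu_i+1\}.
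\]
Each has modulus at least $cs^{-\nu_i-1}$. This follows from its imaginary part when $\omega=1$, and from \eqref{eq:conj} otherwise. Its $\sigma\partial_\sigma$-derivatives are $O(s^{\deg\psi_i})$. Thus $|(\sigma\partial_\sigma)^j\phi_i|\lesssim s^{3\nu}\lesssim s^{7\nu}/(1+x^4)$ for $1\le j\le3$. This proves \eqref{eq:F}, and hence the bounds on $S^{(j)}$.

Next,
\[
w\,\partial_yF=\frac{y}{4(1+y^2)}\sum_i\sum_{\omega^D=1}\big(\sigma^{\kappa+1}\partial_\sigma\phi_i\big)(x,\omega s).
\]
The inner sum is a trace from $\BbQ(x,s)$ to $\BbQ(x,s^D)$, and $s^D=1+y^2$. This gives rationality.

In the sum $S$, the terms with $\omega\ne1$ contribute $O(1)$, by \eqref{eq:conj}. So do the terms with $\omega=1$, apart from the one where $x$ is nearest to $\psi_i(s)$. Therefore
\[
S(y)=\sum_{i=1}^m\frac D8\log\frac{\|\psi_i(s)\|^4+s^{-4\nu_i}}{\|\psi_i(s)\|^4+s^{-4\nu_i-4}}+O(1).
\]
Each summand lies between $0$ and $\frac D2\log s=\log\bar y$. It is $\log y+O(1)$ if the test is passed, and $O(1)$ if it is failed. This proves (S1)--(S3).

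Finally, as $y$ runs over $[n,2n]$, the variable $s$ runs over an interval of length $\asymp s$, on which $|\psi_i'|\asymp s^{\deg\psi_i-1}$. The proportion of this interval where $\|\psi_i\|\le1/s$ is $O(1/s)$. Some point therefore fails all the tests, which proves (S4).
\end{proof}

Since $S'\to0$, the estimates in (S2) and (S4) persist when $y$ is moved by a bounded amount.

The walk depends on two more inputs: an integer $\lambda$, and a compact interval $I$ with distinct rational endpoints. Choose an integer $\mu\ge m\max_{\theta\in I}|\theta|+|\lambda|$, and put
\[
k=6\mu+120,\qquad C=18k,\qquad Z=\int_{\BbR}(1+r^{2D})^{-C/(2D)}\,dr.
\]
As $Z$ is a computable real, we can compute a rational $K$ with $\theta:=K/Z\in I$. Define the drift $b=(b_1,b_2)$ and the \emph{effective potential} $V$ by
\begin{equation}\label{eq:drift}
b_1=-\frac{Cx^{2D-1}}{x^{2D}+w^{2D}},\qquad b_2=\frac{\lambda y}{R^2}-Kw\,\partial_yF,\qquad V(y)=\theta S(y)-\lambda\log y.
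\end{equation}
Both $b_i$ belong to $\BbQ(x,y)$, since $w^{2D}=(1+y^2)^{2\kappa}$. Outside a compact set,
\begin{equation}\label{eq:b}
|b_1|\lesssim\min\Big(\frac{1}{w+|x|},\frac{|x|}{w^2}\Big),\qquad|b_2|\lesssim\frac1R+\frac{\bar y^{\,\epsilon-1/2}}{1+x^4}.
\end{equation}
In particular $|b|\lesssim R^{\epsilon-1/2}\le R^{-\delta}$. Also $|V(y)|\le\mu\log y+O(1)$.

It remains to correct $b$ near the origin. Let $N\in\BbZ[x,y]$ be the least common denominator of $b_1$ and $b_2$. Outside a compact set the $b_i$ are analytic, so $N$ does not vanish there. For every sufficiently large integer $B$, the vector field
\[
\tilde b=\frac{N^2R^{2k}}{N^2R^{2k}+B}\,b
\]
satisfies $|\tilde b_i|\le1$ on all of $\BbR^2$. Tarski's procedure finds such a $B\ge1$. The integer polynomials
\begin{equation}\label{eq:q}
q_e=(N^2R^{2k}+B)(2+\tilde b\cdot e)
\end{equation}
present a matrix $P\in\cP_\delta$, with $P(z,z+e)=(2+\tilde b(z)\cdot e)/8$. We call it the \emph{walk with parameters} $(I,\lambda)$.

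Let $X$ be the chain $(P,4)$. Its generator is $L=L_1+L_2$, where $L_i=\Delta_i+\tilde b_i\nabla_i$ and
\[
\Delta_if(z)=f(z+e_i)-2f(z)+f(z-e_i),\qquad\nabla_if(z)=\tfrac12\big(f(z+e_i)-f(z-e_i)\big).
\]
The chain $(P,\gamma)$ has generator $\frac\gamma4L$. It is obtained from $X$ by counting a time $dt$ spent at $z$ as $4\,dt/\gamma(z)$.

Since $N^2\ge1$ at all but finitely many lattice points, $\tilde b-b=O(R^{-2k})$ there. All functions to which we apply $L$ are $O(R^k)$. Replacing $\tilde b$ by $b$ thus costs $O(R^{-k})$, which is absorbed by every error term below. We make this replacement without further comment.

\subsection{Lyapunov functions}

Let $H=\{z:|x|\le|y|^{2/3}\}$. For $y\ge y_0$ define
\[
g_+(y)=\int_{y_0}^y\frac{e^{V(r)}}{r}\,dr,\qquad g_-(y)=\int_y^\infty re^{V(r)}\,dr.
\]
If the last integral diverges, take $g_-(y)=-\int_{y_0}^yre^{V(r)}dr$ instead. For $g=g_\pm$ we have
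\begin{equation}\label{eq:g}
g''-V'g'=-\frac{|g'|}{y},\qquad|g''|\lesssim|g'|y^{\epsilon-1},\qquad|g'''|\lesssim|g'|y^{2\epsilon-2},
\end{equation}
and $y^{-\mu-1}\lesssim|g'|\lesssim y^{\mu+1}$. In particular $g'$ varies by a bounded factor over intervals of length $y^{1-\epsilon}$.

The next lemma is the averaging step.

\begin{lemm}\label{lem:G}
For $g=g_\pm$ there is a function $G=G_\pm$ on $\BbZ^2$, even in $y$, with $G=O(R^{\mu+3})$, such that as $y\to\infty$
\begin{align}
G(x,y)&=g(y)+O(|g'(y)|\,y^{1/2})&&\text{within distance $1$ of $H$},\label{eq:Gsize}\\
LG(x,y)&=-(1+o(1))\,|g'(y)|/y&&\text{uniformly in $H$}.\label{eq:LG}
\end{align}
\end{lemm}

\begin{proof}
Write $b_1=-\beta(x/w)/w$, where $\beta(r)=Cr^{2D-1}/(1+r^{2D})$. Define $\varphi$ on $[0,\infty[$ by $\varphi(0)=0$ and
\[
\varphi'(r)=(1+r^{2D})^{C/(2D)}\int_r^\infty(1+t^{2D})^{-C/(2D)}\,dt.
\]
Then $\varphi''-\beta\varphi'=-1$, $\varphi'(0)=Z/2$, and $0<\varphi'\lesssim1+r$. The equation shows that $\varphi''$ and $\varphi'''$ are bounded. Put $T(x,y)=w^2\varphi(|x|/w)$. Taylor's formula, applied separately for $x\ne0$ and for $x=0$, gives
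\begin{equation}\label{eq:T}
L_1T=-1+Zw\id_{\{x=0\}}+O(1/w).
\end{equation}
Moreover $|\partial_y^jT|\lesssim(x^2+w^2)y^{-j}$ for $j\le2$.

Next put
\[
U(x,y)=\frac{Kw}{2}\sum_{l\in\BbZ}\partial_yF(l,y)\,\big(|x-l|-|x|\big).
\]
By \eqref{eq:F}, $|\partial_y^jU|\lesssim wy^{\epsilon-1-j}$ for $j\le2$. We have exactly
\[
\Delta_1U=Kw\,\partial_yF-KwS'\id_{\{x=0\}}.
\]
Only the terms with $|l|\ge|x|$ contribute to $\nabla_1U(x,y)$. So \eqref{eq:b} gives
\[
|b_1\nabla_1U|\lesssim w^{-1}\sum_l|l|\,|\partial_yF(l,y)|\lesssim y^{2\epsilon-3/2}.
\]

The corrector is $u=\theta S'T+U$. Because $\theta Z=K$, the two terms of $L_1u$ carried by $\{x=0\}$ cancel. In $H$ we have $y/R^2=1/y+O(y^{-5/3})$, and therefore
\begin{equation}\label{eq:cell}
b_2+L_1u=\frac{\lambda y}{R^2}-\theta S'+O(y^{2\epsilon-3/2})=-V'+O(y^{2\epsilon-3/2}).
\end{equation}

Set $G=g+g'u$ for $y\ge y_0$, extend it evenly in $y$, and put $G=0$ for $|y|<y_0$. The bounds above and \eqref{eq:g} give
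\begin{equation}\label{eq:gu}
|\partial_y^j(g'u)|\lesssim|g'|\,(x^2+y)\,y^{(j+1)(\epsilon-1)}\qquad(j=0,1,2).
\end{equation}
The case $j=0$ proves \eqref{eq:Gsize} and the bound $G=O(R^{\mu+3})$.

In $H$, \eqref{eq:gu} shows that $\Delta_2(g'u)=O(|g'|y^{3\epsilon-5/3})$. Together with \eqref{eq:b}, it also gives
\[
|b_2\nabla_2(g'u)|\lesssim|g'|\,y^{2\epsilon-2}\big(y^{1/3}+y^{\epsilon+1/2}\big)\lesssim|g'|\,y^{3\epsilon-3/2}.
\]
Finally $L_2g=g''+b_2g'+O(|g'|y^{2\epsilon-2})$. Adding these estimates and using \eqref{eq:cell}, we find
\[
LG=g''-V'g'+O(|g'|y^{3\epsilon-3/2}).
\]
This proves \eqref{eq:LG}, by \eqref{eq:g} and because $3\epsilon<1/2$.
\end{proof}

Outside $H$ we use a second function, which is negligible where $|x|\le w$.

\begin{lemm}\label{lem:h}
The function $h=x^{2k}R^{-7k/6}$ satisfies $Lh\le-h/R^2+O(R^{-\mu-20})$ on $\BbZ^2$, and $h\gtrsim R^{\mu+20}$ outside $H$.
\end{lemm}

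\begin{proof}
Recall that $k/6=\mu+20$. Outside $H$ we have $|x|\gtrsim R^{2/3}$, which gives the lower bound. If $|x|\le w$, then $h=O(R^{-k/6})$ at $z$ and at its neighbours, and the inequality for $Lh$ follows.

Now let $|x|\ge w$ and $R\to\infty$, so that $|x|\to\infty$. Derivatives of $h$ of order $j$ are $O(h/|x|^j)$. Direct differentiation gives
\[
\partial_x^2h+\partial_y^2h\le4k^2\frac{h}{x^2},\qquad x\,\partial_xh\ge\frac{5k}{6}h,\qquad\Big|\frac{\lambda y}{R^2}\partial_yh\Big|\le k^2\frac h{x^2}.
\]
Also $xb_1\le-C/2=-9k$, and $w\,\partial_yF=O(x^{-4})$. Hence
\[
Lh\le\big(4k^2+k^2-\tfrac{15}2k^2+o(1)\big)\frac h{x^2}\le-\frac h{R^2}.\qedhere
\]
\end{proof}

Put $f_\pm=G_\pm+h$. In $H$, the term $|g_\pm'|/|y|\gtrsim R^{-\mu-2}$ absorbs the error in lemma \ref{lem:h}. Outside $H$, the term $h/R^2$ absorbs $LG_\pm$. So there is a non-empty finite set $A$ outside which
\begin{equation}\label{eq:Lf}
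Lf_\pm\le-c\Big(\frac{|g_\pm'(|y|)|}{|y|}\id_H+\frac h{R^2}\Big).
\end{equation}

Whenever $g_\pm$ is positive, which is always the case for $g_+$, it is at least $c|g_\pm'|y^{1-\epsilon}$ for large $y$. Then \eqref{eq:Gsize} gives
\begin{equation}\label{eq:fsize}
f_\pm\asymp g_\pm(|y|)\id_H+h
\end{equation}
outside a finite set. In that case we alter $f_\pm$ on a finite set to make it positive everywhere, and enlarge $A$ accordingly.

\begin{prop}\label{pro:criteria}
\begin{enumerate}
\item If $g_+\to\infty$, then $P$ is recurrent. If $\int^\infty ye^{V(y)}dy<\infty$, then $P$ is transient.
\item Let $g=g_+$ in the first case and $g=g_-$ in the second. Let $\gamma$ be a clock such that
\begin{equation}\label{eq:fast}
\frac{\gamma}{R^3}\to\infty\ \text{ on }\BbZ^2,\qquad\frac{\gamma\,|g'(|y|)|}{y^2(1+g(|y|))}\to\infty\ \text{ on }H.
\end{equation}
Then $(P,\gamma)$ implodes in the first case, and $\sup_z\BbE_z\zeta<\infty$ in the second.
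\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:fsize}, $f_+\to\infty$ in the first case and $f_-(0,y)\to0$ in the second. The Foster criteria give statement 1.

Let $f$ be the relevant one of $f_\pm$. By \eqref{eq:Lf}--\eqref{eq:fast}, we have $\gamma Lf\le-R(1+f)$ outside a finite set $A'$. As in \cite{MP}, we compose $f$ with a concave function. Since $f=O(R^k)$, the function $\hat f=1-(1+f)^{-1/k}$, which takes values in $[0,1]$, satisfies $\gamma L\hat f\le-c$ outside $A'$. Optional stopping at the jump times gives $\sup_z\BbE_z(\tau_{A'}\wedge\zeta)<\infty$.

In the recurrent case $\zeta=\infty$, so the chain implodes. In the transient case the mean number of visits to $A'$ is bounded uniformly in the starting point. Each visit contributes a holding time and an excursion, both of bounded mean. Hence $\sup_z\BbE_z\zeta<\infty$.
\end{proof}

\subsection{Time spent in a trap}

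We now need lower bounds on the time spent at heights where $V$ is very negative. For a large integer $n$, let
\[
\Lambda_n=\{z\in H:|y|\in\{n,n+1\}\},
\]
and let $\cT_n$ be the time that $X$ spends in $\Lambda_n$ before $\tau_A$. The set $A$ may be enlarged in the proofs below, independently of $n$.

\begin{lemm}\label{lem:mean}
If $g_+\to\infty$, then there is $z\notin A$ such that $\BbE_z\cT_n\gtrsim n^{-3/2}e^{-V(n)}$ for all large $n$.
\end{lemm}

\begin{proof}
Here $g_-\to-\infty$. Consider
\[
\Psi_n=G_-\id_{\{|y|\le n\}}+g_-(n)\id_{\{|y|>n\}}+h+f_+/n.
\]
The first two terms are $O(R^{\mu+3})$, uniformly in $n$. So each $\Psi_n$ is bounded below, and $L\Psi_n\le0$ outside $H\cup A$. At points of $H\setminus A$ with $|y|<n$, we have $L\Psi_n\le0$ by \eqref{eq:Lf}. At points of $H$ with $|y|\ge n$, lemma \ref{lem:h} and \eqref{eq:Lf} give $L(h+f_+/n)\le0$. There the first two terms contribute only on $\Lambda_n$, and by \eqref{eq:Gsize} their contribution is $O(|g_-'(n)|n^{1/2})$. Thus
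\[
L\Psi_n\le O(n^{3/2}e^{V(n)})\,\id_{\Lambda_n}\qquad\text{outside }A.
\]

Choose $z=(0,y)$ with $f_-(z)\le\min_Af_--2$. Since $\Psi_n\to f_-$ pointwise, $\Psi_n(z)\le\min_A\Psi_n-1$ for large $n$. The walk is recurrent, so Dynkin's formula and Fatou's lemma give $1\le O(n^{3/2}e^{V(n)})\,\BbE_z\cT_n$.
\end{proof}

To exclude explosion we need a bound in probability.

\begin{lemm}\label{lem:proba}
Suppose that $\theta<0$ and $\lambda=3$. There is $c>0$ such that, for every $z\notin A$,
\[
\BbP_z\big(\tau_A=\infty,\ \cT_n\le c\,n^{-6}e^{-V(n)}\big)\to0\qquad(n\to\infty).
\]
\end{lemm}

\begin{proof}
Here $e^V\lesssim y^{-3}$, so the walk is transient and $g_+$ is bounded. Put $\eta_n=g_+'(n)n^{1/2}$. We may assume that $\eta_n=o(n^{-6})$ along the sequence considered. Indeed, if $\eta_n\ge n^{-6.25}$, then $e^{V(n)}\ge n^{-5.75}$ and the threshold in the statement tends to $0$; we treat this case at the end. Consider
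\[
\Phi_n=\big(G_+-g_+(n)\big)\id_{\{|y|>n\}}+n^{-6}(1+f_+).
\]
The first term is $O(R^{\mu+3})$. Outside $H$ it is dominated by the second, both in size and after applying $L$, because $n^{-6}h/R^2\gtrsim R^{\mu+12}$ when $|y|\ge n$.

In $H$ we use \eqref{eq:Gsize}. The first term is non-negative for $|y|\ge n+2n^{3/4}$, and at least $-O(\eta_n)$ for smaller $|y|$. Hence $\Phi_n\ge n^{-6}/2$ everywhere. By \eqref{eq:Gsize}, \eqref{eq:LG} and \eqref{eq:Lf}, we have $L\Phi_n\le O(\eta_n)\id_{\Lambda_n}$ outside $A$. Consequently, for a suitable $c$,
\[
L\Phi_n\le a_n\Phi_n\id_{\Lambda_n}\quad\text{outside }A,\qquad a_n=n^6e^{V(n)}/c.
\]
So $\Phi_n(X_t)\exp(-a_n\int_0^t\id_{\Lambda_n}(X_r)dr)$, stopped at $\tau_A$, is a positive supermartingale.

By (S4), $\liminf_{|z|\to\infty}\Phi_n\ge g_+(\infty)-g_+(n)\gtrsim n^{-4}$. On the other hand $\Phi_n(z)=O(n^{-6})$ for fixed $z$. Fatou's lemma gives
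\[
\BbE_z\big(e^{-a_n\cT_n};\,\tau_A=\infty\big)\lesssim n^{-2},
\]
and the claim follows from Markov's inequality.

It remains to treat a threshold that tends to $0$. Outside $H$ we have $f_+\to\infty$, while $f_+(X_{t\wedge\tau_A})$ is a positive supermartingale and so is almost surely bounded. On $\{\tau_A=\infty\}$ the walk therefore stays in $H$ eventually, and it visits $\Lambda_n$ for all large $n$. Its first holding time there is exponential with rate $4$, which proves the claim in this case.
\end{proof}

Our clocks will be slow on a single column, so we must also show that the walk finds that column. Let $x_n=O(n^\epsilon)$ be integers. Define the pair of strips $\Pi_n$ and the pair of segments $\Sigma_n$ by
\[
\Pi_n=\{z:\big||y|-n\big|\le n^{1-\epsilon}\},\qquad\Sigma_n=\{z\in\Pi_n:x=x_n\}.
\]

\begin{lemm}\label{lem:column}
There is $c>0$ such that the following holds for large $n$ and every starting point in $\Lambda_n$. With probability at least $c$, the chain $X$ spends a unit of time in $\Sigma_n$ before time $n^2$ and before leaving $\Pi_n$.
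\end{lemm}

\begin{proof}
By symmetry assume $y>0$. We have $|\partial_xb_1|\lesssim(w+|x|)^{-2}$ and $|\partial_yb_1|\lesssim y^{-1}(w+|x|)^{-1}$. So, uniformly in $\Pi_n$,
\[
b_1(x,y)=b_1(x-x_n,n)+o\big(1/(w+|x|)\big).
\]
The function $\hat T(x,y)=T(x-x_n,n)$ does not depend on $y$, and $|\nabla_1\hat T|\lesssim w+|x|$. By \eqref{eq:T}, $L\hat T\le-1/2$ on $\Pi_n\setminus\Sigma_n$. The exit time $\varrho$ from this set thus has mean $O(n^{4/3})$ when the chain starts in $\Lambda_n$.

The vertical drift in $\Pi_n$ is $O(n^{\epsilon-1/2})$. Separating drift and martingale parts, the vertical displacement at time $\varrho$ has mean modulus $O(n^{5/6+\epsilon}+n^{2/3})=o(n^{1-\epsilon})$. With probability $1-o(1)$ we therefore have $X_\varrho\in\Sigma_n$ and $\varrho\le n^2-1$. The next holding time exceeds $1$ with probability $e^{-4}$.
\end{proof}

\subsection{Proof of the theorems on explosion and implosion}

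Let $W$ represent $\cU$ as in the DPRM theorem, with either no solution or infinitely many for each $a$. Apply \S\ref{ssec:constr} to the family of proposition \ref{pro:tests} that detects $W=0$. In this equation $a$ is one of the unknowns, so the family does not depend on the value of $a$. The additional test, with $\psi^a=\chi-as^{-18}$, will be carried by the clock.

\medskip\noindent\textit{The clocks.} Put
\[
\rho_a(x,y)=\prod_{\omega^D=1}\Big(1+(\omega s)^{40}\big(x-\psi^a(\omega s)\big)^2\Big).
\]
This is the norm of an element of $\BbQ[x,s]$, so it belongs to $\BbQ[x,s^D]\subset\BbQ[x,y]$. Let $\gamma_a$ be $1+\rho_a^{6D}$, multiplied by a positive integer that clears denominators. These clocks are computable, even in $y$, and of bounded degree.

Put $p=(D-1)(40+2\deg\chi)$. Estimate \eqref{eq:conj} applies to $\psi^a$. Hence, for integer $x$ and large $s$,
\begin{equation}\label{eq:rho}
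|\rho_a|\gtrsim s^p\big(1+s^{40}\|\psi^a(s)\|^2\big),
\end{equation}
and the two sides are comparable when $x$ is nearest to $\psi^a(s)$. It also gives $|\rho_a|\gtrsim(|x|+s)^D\gtrsim R$ outside a finite set, the case of bounded $s$ being immediate. So $\gamma_a/R^3\to\infty$.

\medskip\noindent\textit{The two walks.} We take
\[
I=\Big[-\frac{12p+13}{m},\,-\frac{12p+12}{m}\Big],
\]
with $\lambda=3$ for theorem \ref{thm:explo} and $\lambda=-3$ for theorem \ref{thm:implo}. Neither walk depends on $a$. Since $p\ge2m$, we have $|\theta|\ge24$.

For $\lambda=3$ we have $e^V\lesssim y^{-3}$, so the walk is transient. For $\lambda=-3$, (S4) gives $g_+\to\infty$, so the walk is recurrent.

\medskip\noindent\textit{The case $a\notin\cU$.} Every large $s$ fails one of the $m$ tests or the additional test. Recall that $s^D\asymp y^2$.
\begin{itemize}
\item If one of the $m$ tests fails, then (S3) gives $e^{\theta S}\gtrsim|y|^{-12p-13+24}$, and \eqref{eq:rho} gives $\gamma_a\gtrsim|y|^{12p}$.
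\item If the additional test fails, then (S1) gives $e^{\theta S}\gtrsim|y|^{-12p-13}$, and \eqref{eq:rho} gives $\gamma_a\gtrsim|y|^{12p+24}$.
\end{itemize}
In both situations $\gamma_ae^{\theta S}\gtrsim|y|^{11}$.

For the transient walk, $|g_-'|=y^{-2}e^{\theta S}$ and $g_-$ is bounded. For the recurrent walk, $g_+'=y^2e^{\theta S}$ and $g_+=O(y^3)$. So \eqref{eq:fast} holds for both. Proposition \ref{pro:criteria} gives $\sup_z\BbE_z\zeta<\infty$ for the first and implosion for the second.

\medskip\noindent\textit{The case $a\in\cU$.} There are arbitrarily large real heights $y$ at which $s$ passes all the tests, including the additional one. Let $n$ run through their integer parts, and let $x_n$ be the integer nearest to $\psi^a(s)$ at such a height. Then $x_n=O(n^\epsilon)$.

Across $\Pi_n$, the function $\psi^a(s)$ varies by $O(s^{\deg\chi}n^{-\epsilon})=O(s^{-6\nu})=O(s^{-20})$. By (S2) and the comparability in \eqref{eq:rho},
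\begin{equation}\label{eq:trap}
e^{-V(n)}\gtrsim n^{12p+12+\lambda},\qquad\gamma_a\lesssim n^{12p}\ \text{ on }\Sigma_n.
\end{equation}

Start a \emph{trial} when $X$ first enters $\Lambda_n$. Start each later trial at the first time that $X$ is in $\Lambda_n$ and at least $n^2$ units of time have elapsed since the previous start. At least $\cT_n/n^2$ trials start before $\tau_A$. A trial \emph{succeeds} if the event of lemma \ref{lem:column} occurs, which has conditional probability at least $c$ given the past. By \eqref{eq:trap}, each success accounts for a time $\gtrsim n^{-12p}$ for the chain $(P,\gamma_a)$. Since $\Pi_n\cap A=\emptyset$, this time precedes $\tau_A$ if the trial starts before $\tau_A$.

For the recurrent walk, lemma \ref{lem:mean} gives $\BbE_z\cT_n\gtrsim n^{12p+7}$. So the mean passage time of $(P,\gamma_a)$ from $z$ to $A$ is $\gtrsim n^5$ for arbitrarily large $n$. It is therefore infinite, and the chain is null recurrent. This proves theorem \ref{thm:implo}.

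For the transient walk, fix $z\notin A$. By lemma \ref{lem:proba}, at least $cn^{12p+7}$ trials take place on $\{\tau_A=\infty\}$, except on an event of probability $o(1)$. By comparison with independent Bernoulli variables, at least $c'n^{12p+7}$ of them succeed, again up to probability $o(1)$. Then $\zeta\gtrsim n^7$. Letting $n\to\infty$ gives
\[
\BbP_z(\tau_A=\infty,\ \zeta<\infty)=0\qquad(z\notin A).
\]
Almost surely the jump chain avoids $A$ from some step onwards. The Markov property at each fixed step now shows that $\zeta=\infty$ almost surely, from every starting point. This proves theorem \ref{thm:explo}.\qed

\subsection{Proof of the theorem \ref{thm:lamperti} on recurrence and passage times}

Apply \S\ref{ssec:constr} to a family of tests that detects $W=0$.

\medskip\noindent\textit{Statement 1.} Let $P$ be the walk with parameters $I=[8,8+1/m]$ and $\lambda=8m-4$.

If $W$ has infinitely many zeros, (S2) gives $V\ge4\log y-O(1)$ on arbitrarily distant unit intervals. Then $g_+\to\infty$, and $P$ is recurrent. Otherwise (S3) gives $V\le-3\log y+O(1)$, and $P$ is transient.

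The chain with jump rates \eqref{eq:q} is $(P,\gamma)$ with $\gamma=\sum_eq_e\gtrsim R^{2k}$. For the function $g$ of proposition \ref{pro:criteria} we have $|g'|/(y^2(1+g))\gtrsim y^{-2\mu-5}$. So \eqref{eq:fast} holds, and that proposition completes the proof.

\medskip\noindent\textit{Statement 2.} Let $P'$ be the walk with parameters $I=[-8-1/m,-8]$ and $\lambda=4-8m$. By (S4), $g_+\to\infty$, so $P'$ is recurrent.

If $W$ has finitely many zeros, (S3) gives $V\ge3\log y-O(1)$, so that $g_+'/y\to\infty$. Then \eqref{eq:Lf} gives $Lf_+\le-1$ outside a finite set, and $P'$ is positive recurrent.

If $W$ has infinitely many zeros, (S2) gives $V(n)\le-4\log n+O(1)$ for infinitely many integers $n$. By lemma \ref{lem:mean}, $\BbE_z\tau_A\gtrsim n^{5/2}$ for all of them, so this mean is infinite. Since $X$ jumps at constant rate, $P'$ is null recurrent.\qed

\section{Application to the quadrant and to Lyapunov criteria}\label{sec:appl}

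\subsection{Random walks on $\BbZ_+^2$ with reflecting boundaries}

Each $b_i$ in \eqref{eq:drift} is odd in the $i$-th coordinate and even in the other, so $N^2$ is even in both. The rates \eqref{eq:q} are thus invariant under reflection in either axis. Taking absolute values of both coordinates gives a Markov chain on $\BbZ_+^2$ with the same rates in the interior. At the boundary, a step that would leave the quadrant is replaced by the opposite step. The folding map has finite fibres and preserves jump times, so we obtain the following.

\begin{coro}
Theorem \ref{thm:lamperti} also holds for walks on $\BbZ_+^2$ with normal reflection.
\end{coro}

By contrast, for homogeneous reflected walks with zero interior drift, the critical order of the passage-time moments is an explicit ratio of angles \cite{AIM,MP}.

\subsection{Lyapunov functions that cannot be verified}

By \cite{MP}, each exploding chain of theorem \ref{thm:explo} and each imploding chain of theorem \ref{thm:implo} has a Lyapunov function that witnesses its behaviour. This does not mean that the behaviour can be proved.

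\begin{coro}
Fix a recursively axiomatised theory that proves only true statements about these chains. For the walk of theorem \ref{thm:explo}, infinitely many clocks $\gamma_a$ give an exploding chain whose explosion the theory cannot prove. The same holds for implosion and the walk of theorem \ref{thm:implo}.
\end{coro}

\begin{proof}
Otherwise, listing all proofs would enumerate the complement of $\cU$ up to a finite set, and $\cU$ would be recursive.
\end{proof}

Theorem \ref{thm:lamperti} also gives the exact complexity of recurrence, when combined with the single-fold theorem of the recent preprints \cite{OAI,CO}. That theorem states that every recursively enumerable subset of $\BbN^j$ has a Diophantine representation with exactly one witness in natural numbers for each member. Nothing else in this paper depends on it.

\begin{coro}
Given the single-fold theorem, recurrence in $\cP_\delta$ is $\Pi^0_2$-complete.
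\end{coro}

\begin{proof}
Recurrence says that for every $j$ there is an $n$ such that the probability of returning to the origin within $n$ steps exceeds $1-1/j$. This is a $\Pi^0_2$ statement.

Conversely, take a single-fold representation of $\{(i,j):\text{machine $i$ halts on input $j$}\}$. Fix $i$, treat $j$ as an unknown, and write each unknown as a sum of four squares. The resulting polynomial has infinitely many integer zeros exactly when machine $i$ halts on infinitely many inputs. This property of $i$ is $\Pi^0_2$-complete, and theorem \ref{thm:lamperti} reduces it to recurrence.
\end{proof}

\subsection{Faster decay of the drift}

Our results cover every $\delta<1/2$, and the construction appears to stop there. Heuristically, a drift of size $|z|^{-\delta}$ cannot confine the walk to fewer than about $|z|^\delta$ columns. A single column then contributes at most $|z|^{-2\delta}$ to the averaged drift, and this is summable when $\delta>1/2$.

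We do not know whether recurrence and explosion are decidable in $\cP_\delta$ for $\delta\ge1/2$, in particular at Lamperti's critical scale $\delta=1$. Nor does the construction apply to mass-action networks with two species, since it relies on cancellations between the monomials of the rates.

\begin{thebibliography}{99}
\small
\bibitem{AIM} S.~Aspandiiarov, R.~Iasnogorodski, and M.~Menshikov. Passage-time moments for nonnegative stochastic processes and an application to reflected random walks in a quadrant. \emph{Ann. Probab.}, 24:932--960, 1996.
\bibitem{CO} D.~Cantone and E.~G. Omodeo. On the proof of the Diophantine singlefold-ness conjecture: canonical height quotients and exact witness transfer. arXiv:2611.38234, 2026.
\bibitem{Chu} K.~L. Chung. \emph{Markov chains with stationary transition probabilities}. Springer, second edition, 1967.
\bibitem{FMM} G.~Fayolle, V.~A. Malyshev, and M.~V. Menshikov. \emph{Topics in the constructive theory of countable Markov chains}. Cambridge University Press, 1995.
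\bibitem{FHY} A.~Finkel, S.~Haddad, and L.~Ye. About decisiveness of dynamic probabilistic models. In \emph{CONCUR 2023}. arXiv:2305.19564.
\bibitem{Gam} D.~Gamarnik. On deciding stability of constrained homogeneous random walks and queueing systems. \emph{Math. Oper. Res.}, 27:272--293, 2002.
\bibitem{GW} N.~Georgiou and A.~R. Wade. Non-homogeneous random walks on a semi-infinite strip. \emph{Stochastic Process. Appl.}, 124:3179--3205, 2014.
\bibitem{Lac} M.~Laczkovich. The removal of $\pi$ from some undecidable problems involving elementary functions. \emph{Proc. Amer. Math. Soc.}, 131:2235--2240, 2003.
\bibitem{Lam} J.~Lamperti. Criteria for the recurrence or transience of stochastic process. I. \emph{J. Math. Anal. Appl.}, 1:314--330, 1960.
\bibitem{Mat} Yu.~V. Matiyasevich. \emph{Hilbert's tenth problem}. MIT Press, 1993.
\bibitem{MMW} M.~V. Menshikov, A.~Mijatovi\'c, and A.~R. Wade. Reflecting random walks in curvilinear wedges. In \emph{In and out of equilibrium 3}. Birkh\"auser, 2021.
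\bibitem{MP} M.~Menshikov and D.~Petritis. Explosion, implosion, and moments of passage times for continuous-time Markov chains: a semimartingale approach. \emph{Stochastic Process. Appl.}, 124:2388--2414, 2014. arXiv:1202.0952.
\bibitem{OAI} OpenAI. Single-fold Diophantine representations. Preprint, github.com/openai/math, 2026.
\bibitem{Pis} C.~Pisot. La r\'epartition modulo 1 et les nombres alg\'ebriques. \emph{Ann. Scuola Norm. Sup. Pisa (2)}, 7:205--248, 1938.
\bibitem{Ric} D.~Richardson. Some undecidable problems involving elementary functions of a real variable. \emph{J. Symbolic Logic}, 33:514--520, 1968.
\bibitem{Tar} A.~Tarski. \emph{A decision method for elementary algebra and geometry}. University of California Press, second edition, 1951.
\bibitem{XHW} C.~Xu, M.~C. Hansen, and C.~Wiuf. Full classification of dynamics for one-dimensional continuous-time Markov chains with polynomial transition rates. \emph{Adv. in Appl. Probab.}, 55, 2023. arXiv:2006.10548.
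\end{thebibliography}

\end{document}
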